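\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\FillRad}{\operatorname{FillRad}}
\newcommand{\FillVol}{\operatorname{FillVol}}
\newcommand{\FR}{\operatorname{FR}}
\newcommand{\FV}{\operatorname{FV}}
\newcommand{\RV}{\operatorname{RV}}
\newcommand{\FL}{\operatorname{FL}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}

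\begin{document}

\title[Filling diagrams and topology]{Filling diagrams do not depend on topology in dimensions above two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The filling diagram of a closed manifold is the closure of the set of triples formed by the filling radius, the filling volume and the volume of its Riemannian metrics. We prove that from dimension three on this set is determined by dimension and orientability. Brunnbauer had shown this for two numbers that can be read off from the diagram. For the optimal inequality between filling radius and filling volume modulo two, orientability is irrelevant as well. The restriction on the dimension is necessary: on a surface the filling volume is bounded by a multiple of filling radius times area, and the best constant grows like the cube root of the genus.
\end{abstract}

\maketitle

\section{Introduction}

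Gromov's paper \cite{Gromov} contains three universal inequalities between the filling radius, the filling volume and the volume of a connected closed Riemannian $n$-manifold:
\begin{align}
\FillRad(M,g)^n &\leq C_n\cdot\Vol(M,g), \label{G1}\\
\FillVol(M,g)^{n/(n+1)} &\leq C_n\cdot\Vol(M,g), \label{G2}\\
\FillRad(M,g)^{n+1} &\leq C_n\cdot\FillVol(M,g). \label{G3}
\end{align}
(See Theorem 1.2.A, Theorem 2.3 and section 2.4 there; the coefficients are $\Z$ or $\Z_2$. A short proof of \eqref{G2} is given in \cite{Wenger}.) Fix the manifold $M$ and a coefficient ring $\K\in\{\Z,\Q,\Z_2\}$, with $\K=\Z_2$ if $M$ is nonorientable. Let $\FR_\K(M)$, $\FV_\K(M)$ and $\RV_\K(M)$ be the smallest constants for which \eqref{G1}, \eqref{G2} and \eqref{G3}, respectively, hold for all metrics on $M$.

Brunnbauer \cite{Brunnbauer} proved that for $n\geq3$ the numbers $\FR_\K(M)$ and $\FV_\K(M)$ are determined by $n$, $\K$ and the orientability of $M$. He left open whether orientability matters and what happens for surfaces. His proof follows an axiomatic scheme of Babenko \cite{Babenko}. It transplants a metric from one manifold to another without decreasing the filling invariants, and so it does not apply to inequalities such as \eqref{G3}, which have filling invariants on both sides.

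All inequalities between the three quantities are recorded by the \emph{filling diagram}
\[ \D_\K(M):=\overline{\bigl\{\bigl(\FillRad_\K(M,g),\ \FillVol_\K(M,g),\ \Vol(M,g)\bigr)\bigr\}}\subset[0,\infty)^3, \]
where $g$ runs over the Riemannian metrics on $M$. Our first result extends Brunnbauer's theorem to the whole diagram.

\begin{thm}\label{main}
Let $M$ and $N$ be connected closed manifolds of dimension $n\geq3$.
\begin{enumerate}
\item[(i)] If both are orientable or both are nonorientable, then $\D_\K(M)=\D_\K(N)$. If only $N$ is orientable, then $\D_{\Z_2}(N)\subset\D_{\Z_2}(M)$.
\item[(ii)] If $(r,v,V)\in\D_\K(M)$, $0\leq r'\leq r$ and $V'\geq V$, then $(r',v,V')\in\D_\K(M)$.
\item[(iii)] Without any assumption on orientability, $\RV_{\Z_2}(M)=\RV_{\Z_2}(N)$.
\end{enumerate}
\end{thm}

Since $\FR$ and $\FV$ are suprema of continuous functions on $\D_\K\cap\{V>0\}$, part (i) contains the main theorem of \cite{Brunnbauer}. Part (ii) shows that the ratio
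\[ \FL_\K(M):=\sup_g\frac{\FillVol_\K(M,g)}{\FillRad_\K(M,g)\cdot\Vol(M,g)} \]
is infinite for $n\geq3$. For surfaces it is finite, and it detects the size of the genus.

\begin{thm}\label{surf}
There are absolute constants $c,C>0$ such that every connected closed surface $\Sigma$ satisfies
\[ c\,(1+b)^{1/3}\leq\FL_\K(\Sigma)\leq C\,(1+b)^{1/3},\qquad b:=\dim H_1(\Sigma;\Z_2). \]
In particular, there are infinitely many different filling diagrams among the orientable surfaces, and also among the nonorientable ones.
\end{thm}

Thus the filling diagram is determined by dimension and orientability precisely when $n\neq2$. We do not decide whether the two individual numbers $\FR$ and $\FV$ depend on the genus or on orientability.

The idea behind Theorem \ref{main} is that $N$ embeds into $M$ once a set of codimension two is removed. The metric of $N$ can then be completed to a metric on $M$ by a long collar of tiny volume. This makes all three invariants converge. For Theorem \ref{surf} we show that a surface of small filling radius is close to a graph outside $O(1+b)$ small balls. Its fundamental class therefore bounds in a set of small three-dimensional Hausdorff content, and such cycles satisfy a linear filling inequality.

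Section \ref{inv} fixes the definitions, and section \ref{props} establishes three properties of the filling invariants. Theorem \ref{main} is proved in section \ref{constancy}. The linear filling inequality is the subject of section \ref{linear} and is applied to surfaces in section \ref{surfaces}. We close with some consequences and open problems.

\section{Filling invariants}\label{inv}

Unless stated otherwise, manifolds are smooth, connected, closed and of dimension $n\geq2$, and they are oriented if $\K\neq\Z_2$. We usually drop $\K$ from the notation. The letters $c$ and $C$, when used for constants, depend only on the dimension. By $E$ we denote a space $L^\infty(S)$ of bounded functions on a set, and by $U_r(X)$ the open $r$-neighborhood of a subset $X\subset E$.

We use the volume of \cite{Gromov} and \cite{Brunnbauer}. A Lipschitz simplex $\sigma$ in $E$ has as its volume the infimum of the volumes of Riemannian metrics on the standard simplex that make $\sigma$ nonexpanding. A chain $\sum a_i\sigma_i$ has volume $\sum|a_i|\Vol(\sigma_i)$, where $|1|=1$ in $\Z_2$. The filling volume of a Lipschitz cycle is the infimal volume of a Lipschitz chain that it bounds. The following facts are standard; compare section 2 of \cite{Brunnbauer}.

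\begin{enumerate}
\item[(F1)] A Lipschitz map from a subset of a metric space to $E$ extends to the whole space with the same Lipschitz constant.
\item[(F2)] A null-homologous Lipschitz $n$-cycle in a finite $n$-dimensional polyhedron has filling volume zero after any Lipschitz map to $E$. Hence a Lipschitz map $f:N\to E$ has a well-defined filling volume $\FillVol(f)$, that of the image of a fundamental cycle.
\item[(F3)] If $f,f':(N,g)\to E$ are $\ell$-Lipschitz and $\|f-f'\|\leq\eta$, then the linear homotopy between them has volume at most $C\eta\ell^n\Vol(N,g)$.
\item[(F4)] Let $R\subset X\times X'$ be a relation between compact metric spaces that distorts distances by at most $2\eta$. Then $X$ and $X'$ embed isometrically into a common space $E$ such that related points are at distance at most $\eta$.
\end{enumerate}

It is convenient to define filling invariants for maps.

\begin{defn}
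Let $f:(N,g)\to X$ be a nonexpanding map to a compact metric space, and embed $X$ isometrically into some $E$. Put
\[ r(f):=\inf\{r>0\mid f_*[N]=0\text{ in }H_n(U_r(X);\K)\},\qquad v(f):=\FillVol(f), \]
and $T(f):=(r(f),v(f),\Vol(N,g))$.
\end{defn}

By (F1) these numbers do not depend on the embedding. For the identity of $(N,g)$ they are $\FillRad(N,g)$, $\FillVol(N,g)$ and $\Vol(N,g)$, all of which are positive. We then write $T(N,g)$. Note that \eqref{G1} and \eqref{G2} hold over $\Q$ because they hold over $\Z$.

\section{Properties of filling invariants}\label{props}

We prove that the invariants are stable under changes of small volume, that they survive the attachment of a sufficiently large collar, and that attached graphs can be replaced by handles.

The first lemma is modelled on an estimate of Lakzian and Sormani for the intrinsic flat distance \cite{LS}. For the continuity of the filling volume in that distance see also \cite{PS}.

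\begin{lem}[Stability]\label{stab}
Let $f:(N,g)\to X$ and $f':(M,g')\to X'$ be nonexpanding, with $X,X'\subset E$ compact. Let $H$ be a compact domain with smooth, possibly empty, boundary that is contained in both $N$ and $M$, with the same orientation. Suppose that $g'\leq4g$ and $\|f-f'\|\leq\eta$ on $H$, and put
\[ \nu:=\Vol(N\setminus H,g)+\Vol(M\setminus H,g')+\eta\Vol_{n-1}(\partial H,g). \]
Then
\[ |v(f)-v(f')|\leq C\bigl(\eta\Vol(H,g)+\nu^{(n+1)/n}\bigr). \]
If $X\subset U_\delta(X')$, then $r(f')\leq r(f)+\delta+\eta+C\nu^{1/n}$. If $X'\subset U_\delta(X)$, the same holds with $f$ and $f'$ exchanged.
\end{lem}

\begin{proof}
The linear homotopy $H\times[0,1]\to E$ between $f$ and $f'$ is nonexpanding for the metric $C(g+\eta^2dt^2)$. Up to its boundary, the cycle $f_*[N]-f'_*[M]$ is the image of the closed, possibly disconnected, manifold
\[ Q:=(N\setminus\mathring H)\cup(\partial H\times[0,1])\cup(M\setminus\mathring H), \]
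which is oriented if $\K\neq\Z_2$. There is a smooth metric of volume at most $C\nu$ on $Q$ for which the map $Q\to E$ is nonexpanding. Apply \eqref{G1}, \eqref{G2} and (F1) to the components of $Q$. We find that the image of $Q$ has filling volume at most $C\nu^{(n+1)/n}$, and that $f_*[N]$ and $f'_*[M]$ are homologous in $U_\rho(X\cup X')$ for all $\rho>\eta+C\nu^{1/n}$. All claims follow.
\end{proof}

The next lemma is a relative form of the extension axiom for the filling radius in \cite{Brunnbauer}. The idea of making the attached part very large is taken from there.

\begin{lem}[Extension]\label{ext}
Let $(N,g)$, an open coordinate ball $B\subset N$ and $\rho>0$ be given. There is $\Lambda\geq1$ with the following property. Let $X$ be a compact metric space, $\alpha\in H_n(X)$ and $L\geq2\rho$. Let $\tau:X\to\R$ and $p:\{\tau\leq4L\}\to N$ be nonexpanding. Assume:
\begin{enumerate}
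\item[(a)] on $X^*:=\{2L\leq\tau\leq4L\}$ the map $p$ is $\Lambda^{-1}$-Lipschitz and avoids $B$;
\item[(b)] the composition
\[ H_n(X)\to H_n(X,\{\tau>3L\})\cong H_n(\{\tau<\tfrac72L\},\{3L<\tau<\tfrac72L\})\xrightarrow{p_*}H_n(N,N\setminus B) \]
sends $\alpha$ to the image of $[N]$.
\end{enumerate}
If $\alpha$ vanishes in $U_\rho(X)$, then $[N]$ vanishes in $U_\rho(N)$.
\end{lem}

\begin{proof}
Embed $N\subset E$ and $X\subset E'$. Since $N$ is a compact absolute neighborhood retract, there are $\delta\in(0,\rho)$ and a retraction $U_\delta(N)\to N$ that moves points by less than $\rho$ and maps $U_\delta(N\setminus B)$ to a proper subset of $N$. By a linear homotopy, the homomorphism
\begin{equation}\label{zero}
H_n(U_\delta(N\setminus B))\to H_n(U_\rho(N))
\end{equation}
is therefore zero. Put $\Lambda:=\rho/\delta$.

Extend $\tau$ to a nonexpanding function on $E'$, the map $p$ to a nonexpanding map $P_0:E'\to E$, and $p|_{X^*}$ to a $\Lambda^{-1}$-Lipschitz map $P_1:E'\to E$. Let $\theta:E'\to[0,1]$ be continuous, equal to $0$ where $\tau\leq\frac52L$ and to $1$ where $\tau\geq3L$. Set
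\[ P:=(1-\theta)P_0+\theta P_1,\qquad A:=U_\rho(X)\cap\{\tau<\tfrac72L\},\qquad A':=A\cap\{\tau>3L\}. \]
Let $u\in A$ and $x\in X$ with $\|u-x\|<\rho$. Then $\tau(x)\leq4L$, and $x\in X^*$ if $\theta(u)>0$. Hence $\|P(u)-p(x)\|$ is less than $\rho$, and less than $\delta$ if $u\in A'$. So $P$ is a map of pairs
\[ (A,A')\to(U_\rho(N),U_\delta(N\setminus B)), \]
and it agrees with $p$ on $X\cap A$. If $\alpha$ vanishes in $U_\rho(X)$, then by excision and (b) the class $[N]$ vanishes in the homology of the pair on the right. Its image in $H_n(U_\rho(N))$ then lies in the image of \eqref{zero}.
\end{proof}

The lemma will always be applied as follows. Take $L\geq\max(2\rho,\Lambda\diam N)$ and a smooth function $\lambda:[0,6L]\to[0,\Lambda]$ with
\begin{equation}\label{warp}
\lambda(0)=1,\qquad\lambda\geq1\text{ on }[0,5L],\qquad\lambda=\Lambda\text{ on }[L,5L],
\end{equation}
which is positive on $[0,6L)$ and decreases linearly to zero near $6L$. Suppose that $X$ is a length space, that $p$ is defined on $\{\tau<6L\}$, and that the length element of $X$ dominates both $|d\tau|$ and $\lambda(\tau)|dp|$. Then the Lipschitz conditions of the lemma hold. Indeed, a path between two points of $\{\tau\leq4L\}$ stays in $\{\tau\leq5L\}$ or has length at least $2L$. Likewise, a path between two points of $X^*$ stays in $\{L\leq\tau\leq5L\}$ or has length at least $2L$.

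Replacing edges by thin pipes is a familiar construction; see for instance the appendix of \cite{SW}.

\begin{lem}[Handles]\label{handles}
Let $X$ be a connected length space obtained from $(N,g)$ by attaching a finite metric graph along some of its vertices, and let $f:N\to X$ be the inclusion. There is $k\geq0$, at most the number of edges, such that
\[ T(f)\in\D\bigl(N\,\#\,k(S^1\times S^{n-1})\,\#\,P\bigr) \]
for every $n$-manifold $P$ (oriented if $\K\neq\Z_2$).
\end{lem}

\begin{proof}
Remove small balls from $N$ around the attaching points and around one further point. Glue a small punctured copy of $P$ into the last hole. Replace each free vertex by a small sphere with holes and each edge by a thin cylinder of the same length, and glue these pieces so that all new handles are orientable. This gives metrics $g_s$, $s\to0$, on $M:=N\#k(S^1\times S^{n-1})\#P$, in which the finitely many junctions have diameter $O(s)$ and the new parts have total volume $o(1)$. The map $M\to X$ that collapses the new parts has distortion $o(1)$ and $o(1)$-dense image.

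Let $H\subset N$ be the complement of small fixed balls around the chosen points. For small $s$ it is a common domain on which $g_s=g$. Apply (F4) and Lemma \ref{stab}, let $s\to0$, and then let $\Vol(N\setminus H)\to0$.
\end{proof}

\begin{prop}\label{geod}
If $f:(N,g)\to X$ is a nonexpanding map to a compact geodesic space, then $T(f)$ lies in the closure of $\bigcup_k\D(N\#k(S^1\times S^{n-1}))$.
\end{prop}

\begin{proof}
For small $\eta>0$ choose finite $\eta^2$-dense sets $P_1\subset N$ and $P_2\subset X$. Write $\bar x=f(x)$ for $x\in P_1$ and $\bar x=x$ for $x\in P_2$. Join distinct $x,y\in P_1\sqcup P_2$ by an edge of length $d(\bar x,\bar y)+\eta^2$ whenever $d(\bar x,\bar y)\leq3\eta$. Attach this graph to $N$ along $P_1$, and call the result $X_\eta$.

Sending edges to geodesics extends $f$ to a nonexpanding map $X_\eta\to X$ with $\eta^2$-dense image. Every point of $X_\eta$ is $O(\eta)$-close to $P_2$. Cutting a geodesic of $X$ into pieces of length at most $\eta$ shows that
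\[ d_{X_\eta}\leq d_X+3\eta^2(1+\diam X/\eta)\quad\text{on }P_2. \]
So the map has distortion $O(\eta)$. By (F4) and Lemma \ref{stab} with $H=M=N$, the triples $T(N\to X_\eta)$ converge to $T(f)$. Now use Lemma \ref{handles} with $P=S^n$.
\end{proof}

\section{Constancy of the filling diagram}\label{constancy}

Part (i) of Theorem \ref{main} is a restatement of the following approximation theorem.

\begin{thm}\label{approx}
Let $n\geq3$, and suppose that $N$ is orientable or that $M$ is nonorientable. Then $T(N,g)\in\D(M)$ for every metric $g$ on $N$.
\end{thm}

\begin{proof}
\emph{Step 1: a common open set.} Take a self-indexing Morse function on $N$ with a single minimum. Let $W$ be its sublevel set at height $3/2$, and let $S$ be the union of the ascending manifolds of the critical points of index at least two. The set $S$ is compact and is a finite union of submanifolds of dimension at most $n-2$. The gradient flow shows that $N\setminus S$ is diffeomorphic to the interior of $W$.

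The manifold $W$ is a ball with $1$-handles, that is, a boundary connected sum of disc bundles over circles. If $N$ is orientable, these bundles are trivial and $W$ embeds into a ball in $M$. Otherwise $M$ is nonorientable. As $n\geq3$, it contains arbitrarily many disjoint orientation-reversing circles, and again $W$ embeds into $M$. We therefore regard $N\setminus S$ as an open subset of $M$ too, with matching orientations if $\K\neq\Z_2$.

\emph{Step 2: the metrics.} Fix $\eps>0$ and $0<\rho<\FillRad(N,g)$. Choose a compact smooth domain $H\subset N\setminus S$ that is $\eps$-dense in $N$ and has $\Vol(N\setminus H)<\eps$, and a coordinate ball $B\subset H$. Let $\Lambda$ be given by Lemma \ref{ext}, and let $L$ and $\lambda$ be as in \eqref{warp}.

Since $\mathcal H^{n-1}(S)=0$, for each $j$ we can cover $S$ by finitely many balls centered on $S$ whose radii satisfy $r_i<1/(2j)$ and $\sum r_i^{n-1}<1/j$. Let $\chi_i:N\to[0,1]$ be smooth, equal to one on the $i$-th ball, supported in its double, and such that $|d\chi_i|\leq2/r_i$. The function
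\[ \tau_j:=6L\Bigl(1-\prod_i(1-\chi_i)\Bigr) \]
equals $6L$ near $S$, is supported in the $1/j$-neighborhood of $S$, and satisfies $\int_N|d\tau_j|\to0$. Extend $\tau_j$ from $N\setminus S$ to $M$ by the constant $6L$. The tensor
\[ h_j:=\lambda(\tau_j)^2g+d\tau_j^2 \]
extends by zero to a smooth positive semidefinite tensor on $M$. It equals $g$ where $\tau_j$ vanishes. Elsewhere its volume density relative to $g$ is at most $\Lambda^{n-1}(\Lambda+|d\tau_j|)$, and the integral of this bound over the support of $\tau_j$ tends to zero.

Fix a metric $g_M$ on $M$ and put $g_j:=h_j+t_j^2g_M$. If $t_j>0$ tends to zero fast enough, then
\[ \Vol(M,g_j)\to\Vol(N,g),\qquad\Vol(M\setminus H,g_j)\to\Vol(N\setminus H,g), \]
and $g_j\to g$ uniformly on compact subsets of $N\setminus S$.

\emph{Step 3: the lower bound for the filling radius.} Let $j$ be so large that $\tau_j=0$ on $H$. Apply Lemma \ref{ext} to $X=(M,g_j)$, $\alpha=[M]$, $\tau=\tau_j$, and the inclusion $p:\{\tau_j<6L\}\to N$. The Lipschitz conditions hold by the discussion after \eqref{warp}. The set $X^*$ avoids $B$, and (b) holds because $p$ is an open embedding that is the identity on $B$. Thus
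\[ \FillRad(M,g_j)\geq\rho. \]

\emph{Step 4: the remaining estimates.} Since $p$ is nonexpanding on $\{\tau_j\leq4L\}$, we have $d_{g_j}\geq d_g$ on $H$. By transversality, two points of $H$ are joined in $N\setminus S$ by paths of length arbitrarily close to their distance. So $d_{g_j}\to d_g$ pointwise on $H\times H$. The convergence is uniform, because $g_j\leq4g$ on a fixed neighborhood of $H$ for large $j$.

By (F4) we can embed $(N,g)$ and $(M,g_j)$ into a common space so that the two copies of $H$ are pointwise $\eta_j$-close, with $\eta_j\to0$. For large $j$, the manifold $N$ then lies in $U_{2\eps}(M)$, and Lemma \ref{stab} applies with $\nu\leq3\eps$. It gives
\begin{align*}
\limsup|\FillVol(M,g_j)-\FillVol(N,g)|&\leq C\eps^{(n+1)/n},\\
\limsup\FillRad(M,g_j)&\leq\FillRad(N,g)+2\eps+C\eps^{1/n}.
\end{align*}
Finally let $\eps\to0$ and $\rho\to\FillRad(N,g)$.
\end{proof}

Connected sum with $S^1\times S^{n-1}$ does not affect orientability. Hence Theorem \ref{approx} and Proposition \ref{geod} show that for $n\geq3$
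\begin{equation}\label{allmaps}
T(f)\in\D(M)\quad\text{for every nonexpanding }f:(M,g)\to X,\ X\text{ compact geodesic.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
As $\D(M)$ is closed, we may assume that $(r,v,V)=T(M,g)$. Let $D:=\diam(M,g)$. Let $\mu:[0,2D]\to[0,1]$ equal one on $[0,D]$ and decrease linearly to zero on $[D,2D]$. For $0\leq s\leq2D$ let $X_s$ be $M\times[0,s]$ with the length metric of $\mu(t)^2g+dt^2$; for $s=2D$ the top is collapsed to a point. The inclusion of $M\times\{0\}$ into $X_s$ preserves distances. For $a\geq1$ it defines a nonexpanding map $f_s:(M,a^2g)\to X_s$ with
\[ T(f_s)=(r(f_s),v,a^nV). \]
We have $r(f_0)=r$, and $r(f_{2D})=0$ because $X_{2D}$ is a cone.

For $s<s'$ the inclusion $X_s\to X_{s'}$ has $(s'-s)$-dense image. Its distortion is at most $(\mu(s)-\mu(s'))D$: in a shortest path, replace the part between the first and the last visit to level $s$ by a geodesic within that level. By Lemma \ref{stab}, $r(f_s)$ is continuous in $s$, so it takes every value in $[0,r]$. The claim follows from \eqref{allmaps}.
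\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(iii)}]
Let $\K=\Z_2$. By (i) it suffices to show $\RV(N)\leq\RV(S^n)$ for every $N$. Fix a metric $g$ on $N$ and $0<\rho<\FillRad(N,g)$. Take a smooth triangulation with $(n-1)$-skeleton $N'$ and a coordinate ball $B$ inside an open $n$-simplex. Let $\Lambda$, $L$ and $\lambda$ be as before. Attach the cone over $N'$ to $N$:
\[ X:=N\cup\bigl(N'\times[0,6L]\bigr)\big/\bigl(N'\times\{6L\}\bigr). \]
Give the cone the metric $\lambda(\tau)^2g+d\tau^2$, where $\tau$ is the second coordinate, and put $\tau=0$ on $N$. Then $X$ is a compact geodesic space, bi-Lipschitz to an $n$-dimensional polyhedron. The projection $p$ to $N$ shows that $N\subset X$ is distance preserving. By Lemma \ref{ext}, the class $[N]$ does not vanish in $U_\rho(X)$.

Now $X$ is homotopy equivalent to $N/N'$, a wedge of $n$-spheres. So there is a Lipschitz map $f:S^n\to X$ with $f_*[S^n]=[N]$ in $H_n(X;\Z_2)$. It is nonexpanding for a large round metric on $S^n$. We have $r(f)\geq\rho$, and $v(f)=\FillVol(N,g)$ by (F2). Since $T(f)\in\D(S^n)$ by \eqref{allmaps}, it follows that $\RV(S^n)\geq\rho^{n+1}/\FillVol(N,g)$.
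\end{proof}

\section{A linear filling inequality}\label{linear}

The aim of this section is the following statement.

\begin{prop}\label{content}
Let $O\subset E$ be a finite union of open balls whose radii satisfy $\sum r_j^{n+1}\leq w^{n+1}$. If $f:(N,g)\to O$ is nonexpanding and $f_*[N]=0$ in $H_n(O;\K)$, then
\[ \FillVol(f)\leq Cw\Vol(N,g). \]
\end{prop}

We use the method of cutting out balls from Wenger's proof of \eqref{G2} \cite{Wenger}, in the form adapted to Hausdorff content by Liokumovich, Lishak, Nabutovsky and Rotman \cite{LLNR}. Here two quantities have to be followed at once: the content of a chain and the volume of its boundary.

We work with polyhedral chains over $\K$ in a finite-dimensional space $F=\ell^\infty_k$, whose closed balls $\bar B(y,t)$ are cubes. The mass of a cell is its least volume with respect to a Euclidean norm on its tangent space that dominates the given norm. Points have mass one. The mass $\M$ of a chain is the sum over its cells, weighted by the absolute values of the coefficients. For generic $t$ the slice
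\[ \langle T,t\rangle:=\partial\bigl(T\llcorner\bar B(y,t)\bigr)-(\partial T)\llcorner\bar B(y,t) \]
is supported in $\spt T\cap\partial\bar B(y,t)$ and satisfies $\partial\langle T,t\rangle=-\langle\partial T,t\rangle$. The Euclidean coarea formula on each cell gives $\int_0^a\M\langle T,t\rangle\,dt\leq\M(T\llcorner\bar B(y,a))$.

Fix $\eps>0$. A \emph{cover} of a chain is a finite family $\B$ of closed balls of radii at least $\eps$ whose union contains its support. We write $|\B|_m$ for the sum of the $m$-th powers of the radii.

Suppose that an $m$-chain $R$, $m\geq1$, has support of diameter at most $s$ and a cover $\B$ with radii at most $s$. Coning from a point $a\in\spt R$ gives
\begin{equation}\label{cone}
R=a*\partial R+\partial(a*R),\qquad\M(a*\partial R)\leq Cs\,\M(\partial R),\qquad|\B'|_{m+1}\leq Cs\,|\B|_m
\end{equation}
for some cover $\B'$ of $a*R$. Indeed, the cone over a ball of radius $r$ that meets $\spt R$ is covered by at most $Cs/r$ balls of radius $2r$.

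\begin{lem}\label{induction}
Let $T$ be an $m$-chain, $m\geq1$, with a cover $\B$ such that $|\B|_m\leq w^m$. Then $T=Z+\partial Q$, where $Z$ and $Q$ are supported in the convex hull of $\spt T$,
\[ \M(Z)\leq Cw\,\M(\partial T), \]
and $Q$ has a cover $\B'$ with $|\B'|_{m+1}\leq Cw^{m+1}$. The constant depends only on $m$.
\end{lem}

\begin{proof}
If $m=1$, the components of the union of the balls have diameter at most $2w$, and we apply \eqref{cone} to the part of $T$ in each of them. Let $m\geq2$ and assume the lemma for $m-1$. We choose a small $\delta=\delta(m)\leq5^{-m}$ below. Until then, the constants $C$ do not depend on $\delta$.

\emph{Choice of balls.} Write $\B=\{\bar B(y_j,r_j)\}$ and $W:=|\B|_m$, and let $\mu$ be the measure that gives mass $r_j^m$ to $y_j$. Let $s_j$ be the largest $s$ with $\mu(\bar B(y_j,s))\geq\delta s^m$. Then $0<s_j\leq\delta^{-1/m}w$. Selecting greedily by decreasing $s_j$, we find an index set $I$ such that the balls $\bar B(y_i,4s_i)$, $i\in I$, are disjoint and the balls $\bar B(y_i,8s_i)$ contain all centers. Hence
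\begin{equation}\label{vitali}
8^{-m}W\leq\delta\sum_{i\in I}s_i^m\leq W.
\end{equation}
If $\bar B(y_j,r_j)$ meets $\bar B(y_i,4s_i)$, then $r_j^m<\delta(4s_i+r_j)^m$ by the maximality of $s_i$, and so $r_j<s_i$. These balls therefore have their centers in $\bar B(y_i,5s_i)$, and the sum of their $r_j^m$ is at most $5^m\delta s_i^m$.

\emph{Slicing.} Put $M_i:=\M(\partial T\llcorner\bar B(y_i,4s_i))$. A ball of radius $r_j$ meets $\partial\bar B(y_i,t)$ only for $t$ in an interval of length $2r_j$. By averaging we find a generic $t_i\in(3s_i,4s_i)$ such that the slice $S_i$ of $T$ along the boundary of $D_i:=\bar B(y_i,t_i)$ satisfies $\M(\partial S_i)\leq3M_i/s_i$ and has a cover $\B_i$ with $|\B_i|_{m-1}\leq C\delta s_i^{m-1}$. By induction, $S_i=Z_i+\partial Q_i$ with both chains supported in $D_i$ and in the convex hull of $\spt T$. Moreover
\[ \M(Z_i)\leq C\delta^{1/(m-1)}M_i,\qquad|\B_i'|_m\leq C\delta^{m/(m-1)}s_i^m \]
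for some cover $\B_i'$ of $Q_i$. We take $\delta$ so small that the last bound is at most $\frac12\delta s_i^m$.

\emph{Improving the chain.} Set $R_i:=T\llcorner D_i-Q_i$ and $T':=T-\sum_{i\in I}R_i$. Then $\partial R_i=\partial T\llcorner D_i+Z_i$, and therefore
\begin{equation}\label{growth}
\M(\partial T')\leq\bigl(1+C\delta^{1/(m-1)}\bigr)\M(\partial T).
\end{equation}
To cover $T'$, delete from $\B$ the balls with center in some $\bar B(y_i,s_i)$, which lie in the interior of $D_i$, and add the families $\B_i'$. By \eqref{vitali}, the new cover $\B''$ satisfies
\[ |\B''|_m\leq W-\tfrac12\delta\sum_{i\in I}s_i^m\leq(\theta w)^m,\qquad\theta:=\bigl(1-\tfrac12 8^{-m}\bigr)^{1/m}<1. \]
Each $R_i$ has support of diameter at most $8s_i$ and a cover with radii at most $s_i$ and $|\cdot|_m\leq C\delta s_i^m$. Applying \eqref{cone} to all $R_i$ gives $T-T'=Z'+\partial Q'$, where
\[ \M(Z')\leq C\delta^{-1/m}w\,\M(\partial T) \]
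and $Q'$ has a cover with $|\cdot|_{m+1}\leq C\delta^{-1/m}w^{m+1}$.

\emph{Iteration.} Fix $\delta$ so small that $\theta$ times the factor in \eqref{growth} is less than one. Repeat the construction with $T'$ and $\theta w$ in place of $T$ and $w$, and so on. As soon as $\theta^lw<\eps$, the cover is empty and the remaining chain is zero. The estimates for the successive chains $Z'$ and $Q'$ form convergent geometric series, whose sums give the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{content}]
Let $\eta>0$. Since $f(N)$ is compact, there is a linear projection $P$ of norm one from $E=L^\infty(S)$ onto a subspace $F\cong\ell^\infty_k$ with $\|Pf-f\|\leq\eta$. (Partition $S$ into finitely many sets on which all functions in $f(N)$ oscillate by at most $\eta$, and evaluate at one point of each set.) The cycle $Pf$ bounds in a union $O'\subset F$ of open balls with the radii $r_j$.

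By smoothing and interpolating, we approximate $Pf$ within $\eta$ by a $2$-Lipschitz map $f'$ that is affine on the simplices of a smooth triangulation of $N$ and is homotopic to $Pf$ in $O'$. As $O'$ is open, $f'_*[N]=\partial T$ for a polyhedral chain $T$ in $O'$, and $\M(\partial T)\leq2^n\Vol(N,g)$. Lemma \ref{induction} with $m=n+1$ and $\eps=\min r_j$ yields $Z$ with $\partial Z=\partial T$ and $\M(Z)\leq Cw\Vol(N,g)$. Triangulating $Z$ and using (F2), we get $\FillVol(f')\leq\M(Z)$. Now apply (F3) and let $\eta\to0$.
\end{proof}

\section{Filling inequalities for surfaces}\label{surfaces}

Let $\Sigma\subset E$ be an isometrically embedded Riemannian surface and $b=\dim H_1(\Sigma;\Z_2)$. We first find a graph that carries the homology of $\Sigma$ and whose edges come close to each other only near its vertices.

\begin{lem}\label{graph}
There are a nonempty set $Y\subset\Sigma$ of at most $6b+1$ points and finitely many minimizing segments $\sigma_j$ with endpoints in $Y$ such that $G:=Y\cup\bigcup\sigma_j$ satisfies $H_1(\Sigma,G;\Z_2)=0$ and
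\begin{equation}\label{sep}
d(x,Y)\leq3\,d(x,x')\qquad\text{for }x\in\sigma_j,\ x'\in\sigma_k,\ j\neq k.
\end{equation}
\end{lem}

\begin{proof}
We start with $G=Y$ a single point and enlarge the finite graph $G$ step by step. Call a curve admissible if it is closed or has both endpoints on $G$. If $H_1(\Sigma,G;\Z_2)\neq0$, some admissible curve has a nonzero class in this group. The class is stable under uniform convergence, so there is a shortest such curve $\gamma:[0,\ell]\to\Sigma$, parametrized by arc length. If $\gamma$ is closed, let $\gamma(0)$ be a point of $\gamma$ nearest to $G$. We claim that for $t\leq t'$
\begin{align}
d(\gamma(t),\gamma(t'))&\geq\min(t'-t,\ \ell-t'+t),\label{short1}\\
d(\gamma(t),G)&\geq\tfrac12\min(t,\ \ell-t).\label{short2}
\end{align}
A segment of length $a$ from $\gamma(t)$ to $\gamma(t')$ splits the class of $\gamma$ into the classes of two admissible curves of lengths $t'-t+a$ and $\ell-t'+t+a$. One of these classes is nonzero, which gives \eqref{short1}. If $a=d(\gamma(t),G)$, then $\gamma(0)=\gamma(\ell)$ is within $a$ of $G$ in the closed case, and both endpoints lie on $G$ otherwise. So the class of $\gamma$ splits into those of two admissible arcs of lengths at most $t+2a$ and $\ell-t+2a$. This gives \eqref{short2}.

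Thus $\gamma$ is an embedded arc or circle that meets $G$ at most in $\gamma(0)$ and $\gamma(\ell)$, and its two halves are minimizing. Add these halves to $G$, and add $\gamma(0)$, $\gamma(\ell/2)$, $\gamma(\ell)$ to $Y$.

Let $\kappa$ be the codimension of the image of $H_1(G;\Z_2)$ in $H_1(\Sigma;\Z_2)$, and let $\nu$ be the number of components of $G$. If $\gamma$ joins two components, $\nu$ drops and $\kappa$ does not grow. Otherwise $\kappa$ drops and $\nu$ grows by at most one. So $2\kappa+\nu$ decreases, and the process stops after at most $2b$ steps.

It remains to check \eqref{sep}. If $\sigma_k$ was added before $\sigma_j$, then $d(x,Y)\leq2d(x,x')$ by \eqref{short2}. If it was added later, then $d(x',Y)\leq2d(x,x')$. If $x=\gamma(t)$ and $x'=\gamma(t')$ with $t\leq\ell/2\leq t'$, then \eqref{short1} gives $d(x,x')\geq\min(\ell/2-t,\,t)\geq d(x,Y)$, and symmetrically for $x'$.
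\end{proof}

From now on let $h:=d(\cdot,G)$, defined on all of $E$. We rescale so that $\FillRad(\Sigma)=1/2$ and put $U:=U_1(\Sigma)$. Thus $[\Sigma]=0$ in $H_2(U;\K)$. The next lemma adapts the argument by which Gromov and Lawson bound the components of distance spheres (\cite{GL}, section 10).

\begin{lem}\label{thin}
If $h(x)=h(y)=t>4$ and $x,y\in\Sigma$ are joined by a path in $\Sigma\cap\{h\geq t\}$, then $d(x,y)\leq12$.
\end{lem}

\begin{proof}
Otherwise there is $\delta>2$ with $t\geq2\delta$ and $d(x,y)\geq6\delta$. Let $\beta$ be the given path, and let $\gamma_x,\gamma_y$ be shortest paths from $x,y$ to $G$. By Lemma \ref{graph} there are chains $A$ in $\Sigma$ and $\zeta$ in $G$ such that, modulo two,
\[ \partial A=\omega:=\gamma_x+\beta+\gamma_y+\zeta. \]
Consider the nonexpanding map
\[ \Phi:E\to\ell^\infty_2,\qquad\Phi(u):=\bigl(t-h(u),\ \|u-x\|\bigr), \]
and the point $q:=(\delta,3\delta)$. The first coordinate of $\Phi$ is nonpositive on $\beta$ and equals $t$ on $\zeta$. Furthermore $\Phi(\gamma_x(s))=(s,s)$, and $\Phi(\gamma_y(s))=(s,s')$ with $s'\geq6\delta-s$. So $\Phi(\omega)$ keeps distance at least $\delta$ from $q$. It crosses the vertical ray below $q$ exactly once, along $\gamma_x$. Its winding number around $q$ is therefore odd.

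Let $m:\Sigma\setminus\spt\omega\to\Z_2$ be the local degree of $A$, a locally constant function. Put $F:=U\cap\Phi^{-1}(q)$ and let $u\in F$. Two points of $\Sigma$ at distance less than one from $u$ are joined by a segment that stays within distance $2$ of $u$. Since $\delta>2$, this segment avoids $\omega$. So $m$ is constant on the nonempty set $\Sigma\cap U_1(u)$. This defines a locally constant function on $F$, and hence a decomposition $F=F_0\sqcup F_1$ into closed subsets of $U$ on which it takes the values $0$ and $1$.

For any coefficients, excision gives a homomorphism
\[ \deg:H_2(U)\to H_2(U,U\setminus F_1)\cong H_2(U\setminus F_0,U\setminus F)\xrightarrow{\Phi_*}H_2(\R^2,\R^2\setminus\{q\}). \]
Modulo two, $A$ has the same local degree as $[\Sigma]$ at the points of $F_1\cap\Sigma$, and local degree zero at the points of $F_0\cap\Sigma$. Hence $\deg[\Sigma]$ equals the winding number of $\Phi(\omega)$ modulo two. If $\Sigma$ is oriented, the integer $\deg[\Sigma]$ is thus odd. In every case $[\Sigma]\neq0$ in $H_2(U;\K)$, a contradiction.
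\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{surf}]
We cover $\Sigma$ by finitely many sets $A$, each equipped with a nonexpanding map $\rho_A:E\to E$.

\begin{itemize}
\item The \emph{core} is $A_*:=\{x\in\Sigma\mid d(x,Y)\leq100\}$, with $\rho_{A_*}$ the identity.
\item The sets of \emph{level} $0$ are the nonempty strips
\[ A_j:=\{x\in\Sigma\mid d(x,\sigma_j)\leq10,\ d(x,Y)\geq100\}. \]
By \eqref{sep}, different strips are at distance at least $10$. We let $\rho_{A_j}$ be the retraction $u\mapsto\sigma_j(\min(\|u-\sigma_j(0)\|,\ell_j))$ onto $\sigma_j$, where $\ell_j$ is its length.
\item The sets of \emph{level} $k\geq1$ are the classes of $\Sigma\cap\{10k\leq h\leq10k+10\}$, two points being equivalent if they are joined by a path in $\Sigma\cap\{h\geq10k-2\}$. Points in different classes are more than $4$ apart. Descending along shortest paths to $G$ until $h=10k-2$ and applying Lemma \ref{thin}, we see that each class has diameter at most $36$. We let $\rho_A$ be constant with value a point $a_A\in A$.
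\end{itemize}

Put $\phi_A(u):=\max(0,2-d(u,A))$. Then $\sum\phi_A\geq1$ on $U$, and $\|\rho_A(u)-u\|\leq38$ whenever $\phi_A(u)>0$. Sets whose levels differ by at least two are at distance at least $10$. So at any point at most two of the functions $\phi_A$ with $A\neq A_*$ are positive, and they belong to different levels. It follows that the map
\[ \pi:U\to E,\qquad\pi(u):=\frac{\sum\phi_A(u)\rho_A(u)}{\sum\phi_A(u)}, \]
is $C$-Lipschitz and moves points by at most $38$.

If $\phi_{A_*}(u)>0$, then $d(\pi(u),Y)\leq140$. Otherwise $\pi(u)$ lies on some $\sigma_j$, or on a straight segment from a point $a_A$ to a point $a_{A'}$ or to a point of some $\sigma_j$. These points $\pi(u)$ lie in finitely many Lipschitz images of a square. For small $\eta$ they can be covered by $O(\eta^{-2})$ balls of radius $\eta$, for which the sum of the cubes of the radii tends to zero with $\eta$. Hence $\pi(U)$ lies in a finite union $O$ of open balls with
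\[ \sum r_j^3\leq141^3(6b+1)+1. \]
Since $[\Sigma]$ vanishes in $U$, the class $\pi_*[\Sigma]$ vanishes in $O$. We apply Proposition \ref{content}, with the metric of $\Sigma$ multiplied by a constant to make $\pi$ nonexpanding, and then (F3). This gives
\[ \FillVol(\Sigma)\leq\FillVol(\pi|_\Sigma)+C\Vol(\Sigma)\leq C(1+b)^{1/3}\Vol(\Sigma). \]
As $\FillRad(\Sigma)=1/2$ and the ratio defining $\FL$ is scale invariant, the bound is proved.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{surf}]
For an integer $m\geq1$ let $B_m\subset\R^3$ be the closed ball of radius $m$, and let $N=\partial B_m$. Let $P$ be the union of a maximal $1$-separated subset of $N$ and a maximal $1$-separated subset of $B_{m-1}$, for the Euclidean distance. Then $P$ is $1$-separated and $2$-dense in $B_m$. Join all pairs of points of $P$ at distance at most $5$ by abstract edges of their Euclidean length. There are at most $C_1m^3$ edges. Attach this graph to $N$ along $P\cap N$, and let $f:N\to X\subset E$ be the inclusion into the resulting length space.

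Following a straight segment by nearby points of $P$ shows that $d_X(x,y)\leq C|x-y|$ for all $x,y\in N\cup P$. By (F1), the inclusion $N\cup P\to E$ extends to a $C$-Lipschitz map $B_m\to E$. Its image lies within $2C$ of $X$, so $r(f)\leq2C$.

On the other hand, the natural map $X\to\R^3$ is nonexpanding and extends coordinatewise to a $\sqrt3$-Lipschitz map on $E$. The image of any chain filling $f$ has local degree one at the interior points of $B_m$. Hence
\[ v(f)\geq3^{-3/2}\cdot\tfrac43\pi m^3\geq\tfrac12m^3. \]

If $b>2C_1m^3$, then for every $k\leq C_1m^3$ the surface $\Sigma$ is the connected sum of $k$ tori and one further surface. By Lemma \ref{handles}, $(r(f),v(f),4\pi m^2)\in\D(\Sigma)$, and therefore $\FL(\Sigma)\geq cm$. Taking $m$ as large as possible proves the bound for large $b$. For the remaining values of $b$, Lemma \ref{handles} with the empty graph gives $\D(S^2)\subset\D(\Sigma)$, so $\FL(\Sigma)\geq\FL(S^2)>0$.

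Finally, $\FL(\Sigma)$ is the least constant such that $v\leq\FL(\Sigma)\,rV$ on $\D(\Sigma)$. It is thus determined by the diagram, which proves the last assertion of the theorem.
\end{proof}

\section{Remarks and questions}

For $n\geq3$ and $\K\in\{\Z,\Z_2\}$, Gromov's inequalities are, up to constants, the only relations between the three invariants. Indeed, rescaling the round sphere and applying Theorem \ref{main} shows that $\D_\K(M)$ contains the set
\[ \bigl\{(r,v,V)\in[0,\infty)^3\ \big|\ r^{n+1}\leq cv,\ \ v^{n/(n+1)}\leq cV\bigr\}. \]
By \eqref{G2} and \eqref{G3}, it is contained in a set of the same form with a larger constant.

The two main theorems also say something about almost extremal metrics for \eqref{G2}. If $n\geq3$, the supremum $\FV(M)$ is approached by metrics of volume one whose filling radius tends to zero. On a surface this is impossible. A metric of area one whose filling volume is at least $v$ has filling radius at least $cv(1+b)^{-1/3}$. The examples of section \ref{surfaces} show that for small fixed $v$ this order in $b$ is optimal.

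By Lemma \ref{handles}, the diagrams of the orientable surfaces form an increasing sequence, and so do those of the nonorientable surfaces. Theorem \ref{surf} shows that infinitely many inclusions in each sequence are strict. We do not know whether all of them are, nor whether the growth of the diagrams is visible in $\FR$ or $\FV$. The latter is the question about surfaces asked in \cite{Brunnbauer}.

It also remains open whether $\D_{\Z_2}(M)$ depends on orientability for $n\geq3$. By Theorem \ref{main}(ii) and (iii), the projections of the two possible diagrams to the $(r,v)$-plane have the same closure. The proof of (iii) gives no control of the volume, and such control is what one would need to compare $\FR$ and $\FV$ in the two cases.

\end{document}
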